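\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={5.9in,8.5in}]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand\labelenumi{(\roman{enumi})}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\E}{\mathbb E}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\bias}{bias}

\title{Greedy modularity maximisation misses\\ the community structure of sparse graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

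\begin{abstract}
We prove that two standard heuristics for modularity fail to detect communities in the sparse stochastic block model, however strong the planted signal is. They are the Louvain algorithm, with any bounded number of sweeps per level, and the Clauset--Newman--Moore algorithm. The partitions they return are asymptotically uncorrelated with the planted one.

A large sparse graph with average degree $d$ and a light-tailed degree sequence has modularity $\Omega(d^{-1/2})$. We show that these algorithms fall short of this universal bound. Their expected score is $\Theta(1/d)$, the order obtained by cutting up a spanning tree, both on Erd\H os--R\'enyi graphs and on block models whose modularity is close to $1$.

The proofs combine a locality argument for the early merges with a switching inequality for algorithms that use only a small fraction of the edges.
\end{abstract}

\section{Introduction}

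Large networks are often divided into communities by running a greedy heuristic for \emph{modularity}, the quality function of Newman and Girvan~\cite{NG}. In a graph $G$ with $m$ edges, a vertex partition $\cA$ has the score
\[
q_\cA(G)=\sum_{A\in\cA}\left(\frac{e(A)}{m}-\frac{\vol(A)^2}{4m^2}\right),
\]
where $e(A)$ counts the edges inside $A$ and $\vol(A)=\sum_{v\in A}d_v$ adds up its degrees. The largest score is denoted by $q^*(G)$.

A score is informative only when compared with what a graph gets for free. A connected graph with average degree $d$ and sublinear maximum degree gets about $2/d$, by cutting a spanning tree into small pieces~\cite{OPR}. Building on a method of Alon~\cite{Alon}, Agdur, Kam\v cev and Skerman~\cite{AKS} proved that a large sparse graph in fact gets $\Omega(d^{-1/2})$, under a mild condition on the tail of its degree sequence. This is the true order for the binomial random graph~\cite{MS}.

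These results concern the optimum. The scores reported for large networks come instead from procedures such as the Louvain algorithm~\cite{BGLL} and the Clauset--Newman--Moore (CNM) algorithm~\cite{CNM}, which we describe in Section~\ref{sec:alg}. Do they reach the universal lower bound? And if the graph has real communities, do they find them? We show that on the standard test case the answer to both questions is no.

Fix $k\ge2$, $d>1$ and $0\le\lambda<1$. In the \emph{stochastic block model}, each of $n$ vertices has an independent uniform label $\sigma_v\in[k]$. Given the labels, each pair $uv$ is an edge independently with probability
\[
\frac dn\bigl(1-\lambda+\lambda k\,\ind_{\sigma_u=\sigma_v}\bigr).
\]
The case $\lambda=0$ is the binomial random graph $G_{n,d/n}$. The blocks $V_a=\{v:\sigma_v=a\}$ form a partition with score $\lambda(1-1/k)+o(1)$ with high probability (whp). Let $V^*$ be the vertex set of the giant component. We measure how much a partition reveals about the labels by
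\[
\bias(\cA)=\frac1n\sum_{A\in\cA}\sum_{a\in[k]}\left||A\cap V^*\cap V_a|-\frac{|A\cap V^*|}{k}\right|.
\]
If the bias tends to zero, then even giving every part its most common true label classifies only a $1/k+o(1)$ fraction of $V^*$ correctly. Throughout, all parameters are fixed as $n\to\infty$.

\begin{theorem}\label{t:blind}
Let $G$ be drawn from the block model. Let $\cA$ be the output of the CNM algorithm, or of the Louvain algorithm with at most $T$ sweeps per level. Then $\bias(\cA)\to0$ in probability.
\end{theorem}

In contrast, efficient algorithms achieve positive bias as soon as $d\lambda^2>1$~\cite{Mas,MNS,AS}. Theorem~\ref{t:blind} holds however large $d\lambda^2$ is.

\begin{theorem}\label{t:score}
In the same setting, let $c=18$ for CNM and $c=55T$ for Louvain. Then
\[
\frac2d-\frac2{d^2}-o(1)\;\le\;\E\,q_\cA(G)\;\le\;\min\left\{\frac cd,\ \frac8{\sqrt d}\right\}+o(1).
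\]
\end{theorem}

For large $d$ the algorithms therefore miss the lower bound of~\cite{AKS} by a factor of order $\sqrt d$, already on $G_{n,d/n}$. Taking $k$ large, $\lambda$ close to $1$ and then $d$ large gives graphs with $q^*(G)>1-\eps$ whp on which the expected score is below $\eps$.

\paragraph{Poor optimisation at the end? Or an early commitment?}
Both algorithms are agglomerative: once vertices have been bundled together, they stay together. We show that the damage is done by the first bundles and that no later optimisation can repair it. Let $\cP_L$ be the partition after $L$ levels of Louvain, or the corresponding checkpoint of CNM (Definition~\ref{d:check}). Write $\cA\succeq\cP_L$ if every part of $\cA$ is a union of parts of $\cP_L$.

\begin{theorem}\label{t:commit}
For every $\eps>0$ there is $L$, not depending on $T$, such that for all large $n$,
\[
\E\max_{\cA\succeq\cP_L}\bias(\cA)\le\eps
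\qquad\text{and}\qquad
\E\max_{\cA\succeq\cP_L}q_\cA(G)\le\min\left\{\frac cd,\ \frac8{\sqrt d}\right\}+\eps .
\]
\end{theorem}

So the limit on sweeps matters only in the first $L$ levels. The later levels could be run to convergence, or replaced by exact optimisation, or by an oracle that knows the labels. Theorem~\ref{t:commit} implies Theorem~\ref{t:blind} and the upper bound in Theorem~\ref{t:score}.

\paragraph{Earlier results.}
Modularity of random graphs is surveyed in~\cite{MSsurvey}, and the extremal problem behind~\cite{AKS} is studied for dense graphs in~\cite{RST,JTY}. Bickel and Chen~\cite{BC} gave conditions under which the exact maximiser recovers the blocks when the degrees grow.

Less is known about the heuristics. Cohen-Addad, Kosowski, Mallmann-Trenn and Saulpic~\cite{CKMS} proved that the local moves of Louvain recover two blocks when started from a random bisection, for polynomially large degrees. Bhamidi et al.~\cite{BGH} established an overlap gap property for modularity in the block model. Traag, Waltman and van Eck~\cite{TWE} showed that Louvain can return badly connected communities. Closest to Theorem~\ref{t:blind} is the work of Kawamoto and Kabashima~\cite{KK}, who predicted by non-rigorous methods that greedy algorithms fail on sparse block models. Algorithms of bounded radius are known to fail~\cite{KMS}, but this does not cover Louvain or CNM, whose later steps act on the whole graph. We know of no earlier rigorous analysis of either algorithm, started from singletons, on this model.

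\paragraph{Tightness and scope.}
The order $1/d$ is sharp by the lower bound in Theorem~\ref{t:score}. The condition $\lambda<1$ is needed, since otherwise no edge joins different blocks.

For CNM the results concern the unmodified algorithm. For Louvain they include the stopping rule suggested in~\cite{BGLL}, which ends a level once the gain falls below a fixed tolerance $\theta>0$: such a level has at most $1+2/\theta$ sweeps. They do not cover the version in which the first levels are run until no node wants to move. The results are asymptotic, and for $\lambda$ near $1$ the failure may appear only at very large $n$.

\subsection{The two algorithms}\label{sec:alg}

For disjoint vertex sets $A,B$, put
\[
g(A,B)=e(A,B)-\frac{\vol(A)\vol(B)}{2m}.
\]
Merging $A$ with $B$ changes the score by $g(A,B)/m$. To break ties at random, we give every pair of vertices an independent uniform \emph{rank} in $[0,1]$. Among tied options, the one containing the connecting edge of least rank is taken.

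\emph{CNM} starts from singletons. It repeatedly merges the two adjacent communities with the largest $g$, as long as this value is positive.

\emph{Louvain} works in levels. A level starts from a partition of the vertices into \emph{nodes}, which are singletons at the first level. Each node forms its own community, and the nodes are put in a uniformly random order. In a \emph{sweep}, the nodes take turns in this order. On its turn, a node $x$ in a community $C_0$ joins the set $C$ that maximises $g(x,C)$, among $C_0\setminus x$ and the other communities adjacent to $x$. It stays if $C_0\setminus x$ is a maximiser. The level ends after between $1$ and $T$ sweeps, according to any rule that depends only on the moves made so far and their gains. The communities then become the nodes of the next level. Once a level makes no move, the partition never changes again, and this is the output.

\subsection{Key techniques}

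\paragraph{Early merges are local.}
In a sparse random graph, a small community is almost never joined to another by two edges. The early decisions are thus settled by volumes and ties. We show that they depend only on a bounded neighbourhood, by counting monotone sequences of clocks as Nguyen and Onak~\cite{NO} did for random greedy algorithms. The new difficulty is that communities have unbounded size and change during a sweep. Once locality is known, the parts of $\cP_L$ are large trees chosen without regard to the labels, and the labels mix along such trees.

\paragraph{Unused edges stay random.}
To bound the score we must control all coarsenings of $\cP_L$ at once. The run up to $\cP_L$ uses only $O(n)$ of the roughly $dn/2$ edges, and deleting any of the others does not change it. This is the notion of stable compression from learning theory~\cite{BHMZ}. We combine it with degree-preserving switchings, in the manner of Stein's exchangeable pairs~\cite{Cha}. The resulting bound, Proposition~\ref{p:switch}, is linear in the number of used edges.

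\section{Locality of the early merges}\label{sec:local}

We generate the random orders from independent uniform variables $\xi^\ell_v\in[0,1]$. The \emph{clock} of a node $x$ at level $\ell$ is the fractional part of $\sum_{v\in x}\xi_v^\ell$, and nodes take turns in order of their clocks. Given the earlier levels, the clocks are independent and uniform. The ranks and the $\xi_v^\ell$ are called \emph{marks}.

Let $\GW$ be a Galton--Watson tree with Poisson$(d)$ offspring and independent marks. Its root has a uniform label. Independently, each child copies its parent's label with probability $\lambda$ and otherwise draws a fresh uniform label. Write $B_R(v)$ for the subgraph induced by the vertices within distance $R$ of $v$. We use the standard local limit of the block model; see~\cite[Chapter~3]{vdH}.

\begin{theorem}\label{t:limit}
Let $h$ be a bounded measurable function of a rooted ball of fixed radius $R$, with its labels and marks. Then $\frac1n\sum_v h(B_R(v))$ converges in $L^1$ to the expectation of $h$ at the root of $\GW$.
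\end{theorem}

Each degree has distribution $\mathrm{Bin}(n-1,d/n)$, so $\E\sum_vd_v^4=O(n)$. By Cauchy--Schwarz, a random vertex set of expected size $o(n)$ has expected volume $o(n)$. Also $2m/(dn)\to1$ in $L^2$.

\begin{definition}\label{d:check}
For Louvain, the \emph{checkpoint} $\cP_L$ is the partition after $L$ levels. For CNM, it is the partition reached by running the algorithm only while the best value of $g$ is at least $1-L/(2m)$.

Let $U_L$ be the set of edges that lie inside a community at some moment up to the checkpoint. A part of $\cP_L$ is \emph{open} if some edge leaves it, and \emph{closed} otherwise. Let $N_L$ be the number of open parts.
\end{definition}

Communities never cross between components, so closed parts are components. A \emph{schedule} prescribes the number of sweeps in each of the first $L$ levels of Louvain. There are at most $T^L$ schedules, and the actual run follows one of them. For CNM there is a single, trivial schedule. Let $o$ be a uniformly random vertex.

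\begin{prop}\label{p:local}
Both algorithms have the following properties.
\begin{enumerate}
\item Fix $L$, a schedule and $\eps>0$. There are $R$ and a set $S_R(o)\subseteq B_R(o)$ containing $o$, determined by the marked but unlabelled ball $B_{R+1}(o)$, with the following property. For large $n$, with probability at least $1-\eps$, the part of $\cP_L$ containing $o$ equals $S_R(o)$ and induces a tree.
\item $\limsup_n\E N_L/n\to0$ as $L\to\infty$, uniformly in $T$ and the stopping rule.
\item $\E|U_L|\le\nu n+o(n)$, where $\nu=1$ for CNM and $\nu=T/(1-\ln2)$ for Louvain.
\end{enumerate}
\end{prop}

Summing (i) over the schedules shows that, for any stopping rule,
\begin{equation}\label{e:trees}
\begin{gathered}
\text{the parts of $\cP_L$ that are not trees of volume at most $\sqrt{2m}$}\\
\text{have expected total size and volume $o(n)$.}
\end{gathered}
\end{equation}

The proof of Proposition~\ref{p:local} rests on the next lemma. A \emph{root path} is a path starting at the root.

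\begin{lemma}\label{l:runs}
Let $B$ be the ball of radius $R$ in $\GW$. Let the \emph{items} be either the edges of $B$ or the parts of a random partition of $B$ into subtrees. Suppose that, given $B$ and the items, the items carry independent uniform numbers. For every $\eta>0$ there is $\gamma=\gamma(\eta,d)>0$ such that, for each $r$, the following holds with probability at least $1-2^{1-r}$. On no root path with $M\ge r$ vertices can one choose $\eta M$ or more items whose numbers, read along the path, split into at most $\gamma M$ monotone runs.
\end{lemma}

\begin{proof}
The expected number of root paths with $M$ vertices is at most $d^M$. We may assume that exactly $s=\lceil\eta M\rceil$ items are chosen. On a given path there are at most $8^M$ ways to choose the items, the runs and their directions. Suppose the runs have lengths $s_1,\dots,s_h$, where $h\le\gamma M$, and that $e\gamma\le\eta$. The probability that they are all monotone in the chosen directions is
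\[
\prod_i\frac1{s_i!}\le\frac{h^s}{s!}\le\Bigl(\frac{e\gamma}\eta\Bigr)^{\eta M}.
\]
Choose $\gamma$ with $8d(e\gamma/\eta)^\eta\le1/2$, and sum over $M\ge r$.
\end{proof}

For fixed $R$, whp $B=B_R(o)$ is a tree with $\vol(B)^2<2m$, and we assume this. By Theorem~\ref{t:limit}, Lemma~\ref{l:runs} applies to $B$ with an extra error probability $o(1)$.

We compare the \emph{true run} on $G$ with a \emph{reference run} on $B$ alone. The reference run uses the same marks, and vertices keep their degrees from $G$. It prefers more connecting edges, and among equal numbers of edges it prefers a smaller product of volumes. For sets inside $B$ this agrees with comparing values of $g$, but it does not depend on $m$. We let $S_R(o)$ be the community of $o$ in the reference run at the checkpoint. (If $B$ is not a tree, put $S_R(o)=\{o\}$.)

The communities of the reference run will always be subtrees. The \emph{top} of a subtree is its vertex nearest to $o$. To \emph{spoil} a reference community is to declare its top and all descendants of its top \emph{dirty}. The dirty vertices then form a union of reference communities, and the other vertices are \emph{clean}. A \emph{frontier edge} joins a clean vertex to a dirty child. We spoil communities so as to maintain the invariant
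\begin{equation}\label{e:inv}
\text{every clean reference community is also a community of the true run.}
\end{equation}
For Louvain we also require that it consists of the same nodes in both runs.

\subsection{The CNM algorithm}

We begin with CNM, where the argument is simpler because communities only grow.

\begin{proof}[Proof of Proposition~\ref{p:local} for CNM]
Fix $L$. By the first moment method, whp the maximum degree is at most $\log n$ and no set of at most $4L+4$ vertices spans more edges than it has vertices. Assume this.

Call a community an \emph{atom} if it is a singleton or was formed by a merge along exactly one edge. Before the checkpoint, such a merge has volume product at most $L$, so an atom has at most $L+1$ vertices. Every community is built from some number $j$ of atoms by merges along two or more edges. If it has $t$ vertices, it spans at least $t-j+2(j-1)=t+j-2$ edges. The first community with $j\ge3$ would have $j\le4$, which contradicts our assumption. Hence every community has at most $2L+2$ vertices and spans at most as many edges as vertices. So $|U_L|\le n$ whp, which gives (iii).

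It follows that all products of volumes are $o(m)$. Pairs joined by several edges are therefore merged at once. Otherwise the algorithm takes the edge with the least product of volumes, and then the least rank. The product at an edge can only increase. So the run consists of stages $p=1,\dots,L$. In stage $p$ the edges take turns in order of rank, and an edge merges the communities at its ends if they are distinct and their product is $p$. At the end of stage $p$, all adjacent communities have product greater than $p$.

For (i), let $\rho=R-2L-2$, and start with the vertices of depth at least $\rho$ dirty. A clean community cannot take part in a merge along several edges, since this would exhibit a cycle in $B$. An edge with two clean ends acts identically in the two runs. Just before the turn of a frontier edge, spoil the community at its clean end. This maintains~\eqref{e:inv}.

Each spoiling moves the frontier at most $L+1$ steps towards $o$. If $o$ becomes dirty, then some root path with $\rho+1$ vertices contains at least $\rho/(L+1)$ edges that took turns one after another, moving towards $o$. Their ranks form at most $L$ monotone runs. For large $R$, Lemma~\ref{l:runs} shows that this has probability less than $\eps/2$. This proves (i), and hence~\eqref{e:trees}.

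For (ii), fix $s$, put $p_0=2s^2$ and let $L\ge p_0$. Let $W$ be the set of vertices adjacent to a part of $\cP_L$, other than their own, of volume at most $s$. At the end of stage $p$, every community meeting $W$ has volume greater than $p/s$. For $p\ge p_0$ we have $(p/s)^2\ge p+1$, so two such communities cannot merge along a single edge in stage $p+1$.

Consequently, if a part of $\cP_L$ is a tree, then its vertices in $W$ all lay in one community at the end of stage $p_0$. There are thus at most $2p_0+2$ of them. At most $2ms/L$ parts meet $W$, so
\[
\E|W|\le(2p_0+2)\,dns/L+o(n).
\]
Finally, $N_L\le2m/s+\vol(W)$ and $\vol(W)^2\le|W|\sum_vd_v^2$. Let $n\to\infty$, then $L\to\infty$, then $s\to\infty$.
\end{proof}

\subsection{The Louvain algorithm}

\begin{proof}[Proof of Proposition~\ref{p:local} for Louvain]
Fix a schedule, and number all its sweeps $1,\dots,J$. Steps 1 and 2 concern only the reference run.

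\medskip\noindent\emph{Step 1: the shape of a community.}
Two disjoint subtrees of $B$ are joined by at most one edge. So a node with two edges to the rest of its community does not move, and a node that moves attaches to its new community by one edge. By induction, all nodes and communities are subtrees.

Consider a community at some moment of a sweep. Call one of its nodes \emph{new} if it has already moved in this sweep, and \emph{old} otherwise. The old nodes were in one community at the start of the sweep. No new node has two neighbouring nodes in the community that are each old or earlier than it, since it would have attached by two edges. Hence any path in the community passes through three consecutive stretches, each possibly empty: new nodes with decreasing clocks, old nodes, and new nodes with increasing clocks.

\medskip\noindent\emph{Step 2: long paths need many communities.}
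Let $\cC_0$ be the family of singletons. Let $\cC_j$ be the family of sets that are communities at some moment of sweep $j$, including its start and its end. With $\gamma$ from Lemma~\ref{l:runs}, put
\[
\alpha_0=\tfrac12,\qquad \alpha_j=\tfrac12\min\{\alpha_{j-1},\ \gamma(\alpha_{j-1}/2,d)\}.
\]
For each $j$, apply the lemma to the nodes and clocks of sweep $j$, with $\eta=\alpha_{j-1}/2$ and with $\eta=\alpha_j/4$. Choose $r$ so large that all these applications succeed with probability at least $1-\eps/2$, and that $\gamma r\ge1$ in each of them. This choice does not depend on $R$. Assume that they all succeed.

We claim that no root path with $M\ge r$ vertices is covered by $\alpha_jM$ or fewer members of $\cC_j$. This is clear for $j=0$. Suppose it holds for $j-1$, and that such a path is covered by $h\le\alpha_jM$ members of $\cC_j$. After trimming, they cut the path into at most $h$ disjoint intervals of consecutive nodes.

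Apply Step 1 to each interval. Its old stretch lies in one member of $\cC_{j-1}$, and so does each of its new nodes. By induction, there are therefore more than $\alpha_{j-1}M-h\ge\alpha_{j-1}M/2$ new nodes in total. Their clocks form at most $2h$ monotone runs. This contradicts the lemma and proves the claim.

\medskip\noindent\emph{Step 3: comparing the two runs.}
Put $\rho_J=r$, $\rho_{j-1}=\lceil4\rho_j/\alpha_j\rceil$ and $R=\rho_0$. We show by induction on $j$ that, throughout sweep $j$, every vertex of depth at most $\rho_j$ has the same community, made of the same nodes, in both runs. Before the first sweep, all communities are singletons.

At the start of sweep $j$, make all vertices clean, and then spoil every community containing a vertex of depth $\rho_{j-1}$. By induction~\eqref{e:inv} holds. Moreover, every node that contains or is adjacent to a clean vertex is a node of both runs, and so has the same clock in both. Only these nodes can affect a clean community. Consider the turn of such a node $x$.

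If $x$ contains no end of a frontier edge, then $x$ and all its neighbours are clean. It has the same options in both runs and makes the same choice.

Otherwise, just before the turn, spoil the community containing the parent of the top of $x$. If $o\in x$, spoil the community of $x$ instead. Now $x$, its community and all communities adjacent to it are dirty. So~\eqref{e:inv} survives, whatever $x$ does in either run.

Suppose that a vertex of depth at most $\rho_j$ becomes dirty. Each spoiling during the sweep is caused by a node at a frontier edge, and the lower end of that edge is the top of a community spoiled earlier. Trace these causes back to the start of the sweep. We obtain a root path with $M=\rho_{j-1}+1$ vertices, and distinct nodes $x_1,\dots,x_h$ on it whose clocks increase as they approach $o$.

This path is covered by one community spoiled at the start, the nodes $x_i$, the $h$ communities they spoiled, and at most $\rho_j$ further vertices. Each of these lies in a member of $\cC_j$. Step 2 gives $2h+1+\rho_j>\alpha_jM$, and $1+\rho_j\le\alpha_jM/2$, so $h>\alpha_jM/4$. This contradicts Lemma~\ref{l:runs} with a single run. The induction is complete, and (i) follows.

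\medskip\noindent\emph{Step 4: counting.}
In Step 3 the vertex $o$ stays clean, so its node always acts as in the reference run. Since $\eps$ is arbitrary and there are finitely many schedules, under any stopping rule all but an expected $o(n)$ vertices have the following two properties during the first $L$ levels. If their node is open and alone in its community on its turn, it moves. Whenever it moves, it attaches by exactly one edge.

Consider the first sweep of level $\ell$, which has $N=N_{\ell-1}$ open nodes, where $N_0\le n$. Suppose $i$ of them have had their turn. The other $N-i$ lie in distinct communities, and at most $i$ of them are not alone. The next open node is uniformly random among these $N-i$. So the expected number of open nodes that are alone on their turn is at least
\[
\sum_{0\le i<N/2}\frac{N-2i}{N-i}\ge N\int_0^{1/2}\frac{1-2t}{1-t}\,dt=(1-\ln2)N.
\]
When such a node moves, the number of communities drops by one. This number never increases, and closed communities stay closed. Therefore $\E N_\ell\le(\ln2)\E N_{\ell-1}+o(n)$, and so $\E N_\ell\le(\ln2)^\ell n+o(n)$. This proves (ii).

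Level $\ell$ makes at most $TN_{\ell-1}$ moves. Each adds at most one edge to $U_L$, except for moves whose connecting edges meet the exceptional vertices, and these vertices have expected volume $o(n)$. Summing over $\ell$ gives (iii).
\end{proof}

\section{From local partitions to mixed communities}\label{sec:mixed}

In $\GW$, the two ends of any given edge have labels $(a,b)$ with probability
\[
\pi_{ab}=\frac1k\Bigl(\frac{1-\lambda}k+\lambda\ind_{a=b}\Bigr).
\]
We consider the vertex functions
\[
\psi_a(v)=\ind_{\sigma_v=a}-\frac1k,\qquad
\psi_{ab}(v)=\ind_{\sigma_v=a}\,|N(v)\cap V_b|-\pi_{ab}d_v .
\]
Each depends only on the labels of $v$ and its neighbours, and is at most $1+d_v$ in absolute value. In $\GW$, each has mean zero given the unlabelled tree. For any such $\psi$, write $\psi(S)=\sum_{v\in S}\psi(v)$ and
\[
Z_L(\psi)=\sum_{S\in\cP_L\text{ open}}|\psi(S)|.
\]

\begin{lemma}\label{l:mix}
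For each of these functions, $\limsup_n\E Z_L(\psi)/n\to0$ as $L\to\infty$, uniformly in $T$ and the stopping rule.
\end{lemma}

\begin{proof}
Fix integers $D,s\ge1$ and $r\ge3$. Put $\psi'(v)=\psi(v)\ind_{d_v\le D}$. This function is bounded by $D+1$ and still has conditional mean zero in $\GW$. Let $S(v)$ be the part of $\cP_L$ containing $v$. By Cauchy--Schwarz,
\[
\Bigl(\frac1n\sum_{|S|>s}|\psi'(S)|\Bigr)^2\le Y:=\frac1n\sum_{|S|>s}\frac{\psi'(S)^2}{|S|}
=\frac1n\sum_v\ind_{|S(v)|>s}\,\psi'(v)\frac{\psi'(S(v))}{|S(v)|}.
\]

First fix a schedule. By Proposition~\ref{p:local}(i), replacing $S(v)$ by $S_R(v)$ changes $Y$ by an arbitrarily small amount in $L^1$. By Theorem~\ref{t:limit}, the modified average converges in $L^1$ to its expectation $y$ at the root $o$ of $\GW$.

To bound $y$, condition on the unlabelled tree and the marks. This determines $S_R(o)$. Let $v$ have depth $j\ge3$, and consider the $j-2$ edges between depths $1$ and $j-1$ on the path to $v$. If a fresh label is drawn across one of them, then $\psi'(v)$ has mean zero and is independent of $\psi'(o)$. So the conditional expectation of $\psi'(o)\psi'(v)$ is at most $(D+1)^2\lambda^{j-2}$. Treating the vertices of depth at most $r$ separately gives
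\[
y\le(D+1)^2\Bigl(\lambda^{r-2}+\frac{b_r}s\Bigr),\qquad\text{where } b_r=1+d+\dots+d^r .
\]
This bound does not depend on $R$, on $L$ or on the schedule. For each of the finitely many schedules, $Y$ is arbitrarily close in $L^1$ to a constant obeying the bound. Hence the bound also holds for $\limsup_n\E Y$ in the actual run.

The open parts with at most $s$ vertices contribute at most $(D+1)sN_L$ to $Z_L(\psi')$. With $\zeta$ a Poisson$(d)$ variable, we conclude that
\[
\limsup_n\frac{\E Z_L(\psi)}n\le\E\bigl[(1+\zeta)\ind_{\zeta>D}\bigr]+(D+1)\Bigl(\lambda^{r-2}+\frac{b_r}s\Bigr)^{1/2}+(D+1)s\limsup_n\frac{\E N_L}n .
\]
Choose $D$, then $r$, then $s$, and finally $L$, using Proposition~\ref{p:local}(ii).
\end{proof}

\begin{proof}[Proof of the first bound in Theorem~\ref{t:commit}]
The set $V^*$ has linear size whp, so by~\eqref{e:trees} it is whp not a single part of $\cP_L$. All parts inside $V^*$ are then open. By the triangle inequality, every $\cA\succeq\cP_L$ has $\bias(\cA)\le\frac1n\sum_aZ_L(\psi_a)$. The bias is always at most $2$, so Lemma~\ref{l:mix} completes the proof.
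\end{proof}

\section{Bounds on the modularity score}\label{sec:score}

\subsection{A switching inequality}

Let $E_{ab}$ be the set of ordered pairs $(u,v)$ with $uv\in E(G)$, $u\in V_a$ and $v\in V_b$. Put $m_{ab}=|E_{ab}|$, so that $m_{ab}=m_{ba}$ and $\sum_{a,b}m_{ab}=2m$. For $f:V\to\{0,\pm1\}$, define
\[
\phi_{ab}=\sum_{(u,v)\in E_{ab}}f_u,\qquad
X_G(f)=\sum_{a,b}\Biggl(\sum_{(u,v)\in E_{ab}}f_uf_v-\frac{\phi_{ab}\phi_{ba}}{m_{ab}}\Biggr).
\]
Here and below, terms with $m_{ab}=0$ are omitted.

A pair $(u,v),(u',v')\in E_{ab}$ is \emph{admissible} if its four vertices are distinct and $uv',u'v\notin E(G)$. \emph{Switching} it replaces the edges $uv,u'v'$ by $uv',u'v$, and gives a graph $G'$. This preserves the number of neighbours of each vertex in each block. In particular, $G$ and $G'$ are equally likely given the labels.

\begin{prop}\label{p:switch}
For each choice of labels and marks, assign to every graph $G$ an edge set $U(G)\subseteq E(G)$ and a nonempty family $\cF(G)$ of functions $V\to\{0,\pm1\}$. Call a switching \emph{quiet} if neither removed edge is in $U(G)$ and neither added edge is in $U(G')$. If $\cF(G)=\cF(G')$ for every quiet switching, then
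\[
\E\max_{f\in\cF(G)}X_G(f)\le16\,\E|U(G)|+8\bigl(\E m\cdot\E\ln|\cF(G)|\bigr)^{1/2}+o(n).
\]
\end{prop}

\begin{proof}
Fix $\beta>0$. Let $\langle\cdot\rangle_G$ denote the average over $\cF(G)$ with weights proportional to $e^{\beta X_G(f)}$. The entropy of these weights is at most $\ln|\cF(G)|$, so
\begin{equation}\label{e:soft}
\max_{f\in\cF(G)}X_G(f)\le\langle X_G\rangle_G+\beta^{-1}\ln|\cF(G)|.
\end{equation}
For a pair $(u,v),(u',v')\in E_{ab}$, put $\delta(f)=(f_u-f_{u'})(f_v-f_{v'})$, so that $|\delta|\le4$. Expanding the product gives
\begin{equation}\label{e:sum}
\langle X_G\rangle_G=\sum_{a,b}\frac1{2m_{ab}}\sum_{(u,v),(u',v')\in E_{ab}}\langle\delta\rangle_G .
\end{equation}
We split the pairs into three classes.

Let $\Delta$ be the maximum degree. Each $(u,v)$ is the first member of at most $4\Delta^2$ inadmissible pairs. These pairs therefore contribute at most $8k^2\Delta^2$ to~\eqref{e:sum}, which has expectation $o(n)$.

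On admissible pairs, consider the map
\[
\bigl(G,(u,v),(u',v')\bigr)\longmapsto\bigl(G',(u,v'),(u',v)\bigr).
\]
It is an involution. It preserves quietness, $m_{ab}$ and the probability of the graph, and it replaces $\delta$ by $-\delta$. Moreover $X_G-X_{G'}=2\delta$, because the $\phi_{ab}$ are unchanged.

Suppose that $t_{ab}$ elements of $E_{ab}$ come from edges of $U(G)$, so that $\sum_{a,b}t_{ab}=2|U(G)|$. At most $2t_{ab}m_{ab}$ pairs in $E_{ab}$ remove an edge of $U(G)$. Their total weight in~\eqref{e:sum} is thus at most $2|U(G)|$. By the involution, the admissible pairs that add an edge of $U(G')$ have expected total weight at most $2\E|U(G)|$ as well. Since $|\delta|\le4$, the admissible pairs that are not quiet contribute at most $16\E|U(G)|$ in expectation.

For quiet pairs, the involution lets us replace $\langle\delta\rangle_G$ by $\frac12(\langle\delta\rangle_G-\langle\delta\rangle_{G'})$ without changing the expected sum. Both averages are over the same family. Along the weights proportional to $e^{\beta X_{G'}+2t\beta\delta}$ for $0\le t\le1$, the mean of $\delta$ has derivative $2\beta\operatorname{Var}(\delta)\le32\beta$. So $\langle\delta\rangle_G-\langle\delta\rangle_{G'}\le32\beta$. All pairs together have weight $\sum_{a,b}m_{ab}/2=m$, so the quiet pairs contribute at most $16\beta\,\E m$.

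Insert the three bounds into~\eqref{e:soft} and optimise over $\beta$.
\end{proof}

\subsection{The score of the two algorithms}

Either algorithm can be run on a subgraph of $G$ while keeping the volumes and the value of $m$ from $G$.

\begin{lemma}\label{l:unused}
With the marks, the volumes and $m$ held fixed, deleting edges outside $U_L$ does not change the run up to the checkpoint.
\end{lemma}

\begin{proof}
Argue by induction on the steps. All connecting edges of the option chosen in the original run lie in $U_L$. This includes the option of a Louvain node to stay. So the chosen option keeps its value of $g$ and its least rank. Every competing option is unchanged, has a smaller value of $g$, or disappears. The same choice is therefore made, with the same gain, and the stopping rule of Louvain acts as before. For CNM, no pair reaches the threshold at the checkpoint, and deleting edges preserves this.
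\end{proof}

\begin{proof}[Proof of the second bound in Theorem~\ref{t:commit}]
Let $\cF(G)$ consist of the $2^{N_L}$ functions that vanish on the closed parts of $\cP_L$ and equal a constant $\pm1$ on each open part. Let $U(G)=U_L$.

For a quiet switching, Lemma~\ref{l:unused} shows that the runs on $G$ and $G'$ both agree with the run on $G\cap G'$. So the two graphs have the same $\cP_L$. None of the four edges lies inside a part, and the degrees are unchanged, so they also have the same closed parts. Hence Proposition~\ref{p:switch} applies. It also applies with $U=\emptyset$ and the family of all $3^n$ functions. Using Proposition~\ref{p:local}(iii) in the first case, we obtain
\begin{equation}\label{e:X}
\E\max_{f\in\cF(G)}X_G(f)\le\min\Bigl\{16\nu n+8(\E m\cdot\E N_L)^{1/2},\ 6n\sqrt d\Bigr\}+o(n).
\end{equation}

Next we relate $X_G$ to the score. Put $\phi=\sum_vd_vf_v=\sum_{a,b}\phi_{ab}$ and
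\[
Q(f)=2\sum_{uv\in E(G)}f_uf_v-\frac{\phi^2}{2m}.
\]
Let $\cA\succeq\cP_L$. For $A\in\cA$, let $A^\circ$ be the union of the open parts of $\cP_L$ inside $A$. As in the argument of Dinh and Thai~\cite{DT}, give each $A^\circ$ an independent random sign. This defines a random $f\in\cF(G)$, and the mean of $Q(f)$ is $\sum_A\bigl(2e(A^\circ)-\vol(A^\circ)^2/2m\bigr)$. If $e_0$ is the number of edges in closed parts, it follows that
\begin{equation}\label{e:Q}
2m\,q_\cA(G)\le2e_0+\max_{f\in\cF(G)}Q(f).
\end{equation}
By~\eqref{e:trees}, $\E e_0\le n+o(n)$.

For $f\in\cF(G)$ we have $|\phi_{ba}-\pi_{ab}\phi|\le Z_L(\psi_{ba})$. Since $|\phi_{ab}|\le m_{ab}$ and $|\phi|\le2m$, this gives
\[
\frac{\phi_{ab}\phi_{ba}}{m_{ab}}-\frac{\phi_{ab}\phi}{2m}
=\frac{\phi_{ab}}{m_{ab}}\Bigl(\phi_{ba}-\frac{m_{ab}\phi}{2m}\Bigr)
\le Z_L(\psi_{ba})+|2m\pi_{ab}-m_{ab}|.
\]
The last term has expectation $o(n)$, by the law of large numbers. Summing over $a$ and $b$, we get
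\[
\E\max_{f\in\cF(G)}Q(f)\le\E\max_{f\in\cF(G)}X_G(f)+\sum_{a,b}\E Z_L(\psi_{ab})+o(n).
\]

Combine this with~\eqref{e:X} and~\eqref{e:Q}, and divide by $dn$. The maximum score lies in $[0,1]$, and $2m/(dn)\to1$ in $L^1$. So Lemma~\ref{l:mix} and Proposition~\ref{p:local}(ii) give, for $L$ large enough,
\[
\limsup_n\E\max_{\cA\succeq\cP_L}q_\cA(G)\le\frac2d+\min\Bigl\{\frac{16\nu}d,\ \frac6{\sqrt d}\Bigr\}+\frac\eps2 .
\]
Now $2+16\nu$ equals $18$ for CNM and is at most $55T$ for Louvain. Also $2/d\le2/\sqrt d$. This proves the bound.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:blind} and~\ref{t:score}]
The output $\cA$ satisfies $\cA\succeq\cP_L$ for every $L$. Theorem~\ref{t:commit} therefore gives Theorem~\ref{t:blind} and the upper bound in Theorem~\ref{t:score}.

For the lower bound, note that the score never decreases, so $q_\cA(G)\ge q_{\cP_L}(G)$. The number of closed parts is at most the number of components, which is at most $\sum_v1/(1+d_v)$. This sum has expectation at most $n/d$. By~\eqref{e:trees}, the expected number of edges inside the parts of $\cP_L$ is at least
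\[
n-n/d-\E N_L-o(n).
\]
Also by~\eqref{e:trees}, $\sum_{S\in\cP_L}\vol(S)^2/(4m^2)\to0$ in probability. Divide the edge count by $m=(1+o(1))dn/2$, and let $n\to\infty$ and then $L\to\infty$.
\end{proof}

\section{Concluding remarks}

On sparse random graphs, the optimal modularity and the modularity found by agglomerative heuristics have different orders of magnitude. The baseline for a score computed by these algorithms is of order $1/d$, and a score at this baseline is compatible with very strong communities.

The main case we leave open is Louvain with the first levels run to convergence. Lemma~\ref{l:unused} and Proposition~\ref{p:switch} remain valid there. What is missing is Proposition~\ref{p:local}, since a few late moves could in principle start a long cascade. We expect Theorem~\ref{t:blind} to hold in this case too, and the constant in Theorem~\ref{t:score} not to depend on $T$.

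Our argument does not apply to methods that return to individual vertices after aggregating, such as repeated iterations of the Leiden algorithm~\cite{TWE}. It would be interesting to know whether these attain the bound $\Omega(d^{-1/2})$ on random graphs, and how fast $d$ must grow with $n$ before Louvain finds the blocks.

\end{document}
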